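\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\itm}[1]{\smallskip\noindent{\rm (#1)}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\begin{center}
{\Large On the formality of the Milnor fibers\\[4pt]
of hyperplane arrangements and plane curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
S.~Papadima and A.~Suciu asked whether Milnor fibers of hyperplane arrangements are 1-formal, and H.~Zuber found one which is not. We determine when they are: it is necessary and sufficient that each monodromy eigenspace of the first cohomology with eigenvalue different from 1 be pulled back from an affine curve. In particular the Milnor fiber of the Hessian arrangement is formal, which answers a question of Suciu. The condition is necessary for every reduced homogeneous polynomial. For irreducible plane curves with nodes and cusps it gives a complete criterion in terms of the Alexander polynomial and torus decompositions.
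\end{quote}

\head{Introduction}

\noindent
Let $f\in\C[x_1,\dots,x_n]$ be a reduced homogeneous polynomial of degree $d>0$, where $n\ge2$. Put
$$Z=\{f=0\}\subset\PP^{n-1},\qquad U=\PP^{n-1}\setminus Z,\qquad F=f^{-1}(1)\subset\C^n .$$
The Milnor fiber $F$ is a connected covering of $U$ with group $G=\mu_d$, and the monodromy is the action of $e^{2\pi i/d}\in G$. Cohomology is taken with complex coefficients. We write $H^j(F)_\lambda$ for the $\lambda$-eigenspace of the monodromy, so that $H^j(F)_1=H^j(U)$. The characteristic polynomial $\Delta(t)$ of the monodromy on $H^1(F)$ is the Alexander polynomial of $Z$.

A connected space is called {\it $1$-formal} if the Malcev Lie algebra of its fundamental group is the completion of a Lie algebra with quadratic relations. This may be checked over $\C$. It means that the rational nilpotent quotients of the fundamental group can be read off from the cup product on $H^1$. If $n\le3$, then $H^j(F)=0$ for $j\ge3$, and $F$ is 1-formal if and only if it is formal in the sense of rational homotopy theory, see [Ma]. The complement $U$ is always 1-formal [Ko1]. Papadima and Suciu [PS1] raised the following question.

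\para{Question.} Is $F$ also 1-formal, in particular when $f$ defines a hyperplane arrangement?

\medskip
The answer is yes if the monodromy acts trivially on $H^1(F)$, see [Mo], [DP]. Zuber [Zu] showed that it is no for the arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$. (Non-formal Milnor fibers of a different kind are constructed in [Fe].) Suciu [Su2] recently extended Zuber's argument to line arrangements with two reduced 3-multinets, one of which has a base point of multiplicity one. This covers the reflection arrangements of the groups $G(3k,3k,3)$. He asked whether this hypothesis can be relaxed, whether the Milnor fiber of the Hessian arrangement is 1-formal, and whether those of the braid arrangements are formal. The argument of [Zu] and [Su2] exhibits an obstruction, and gives no conclusion when the obstruction vanishes.

We show that 1-formality is governed by the following condition.

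\para{Condition (P).} For every $\lambda\ne1$ there is a morphism $\psi:F\to C$ to a smooth {\it affine} curve, possibly depending on $\lambda$, such that $H^1(F)_\lambda\subset\psi^*H^1(C)$.

\para{Theorem 1.} {\it The Milnor fiber of a reduced central hyperplane arrangement is $1$-formal if and only if it satisfies Condition {\rm(P)}. For an arrangement of lines in $\PP^2$, this is also equivalent to the formality of $F$.}

\medskip
A large part of this holds for any $f$.

\para{Theorem 2.} {\it Let $f$ be a reduced homogeneous polynomial.

\itm{i} If $F$ is $1$-formal, then Condition {\rm(P)} holds.

\itm{ii} If Condition {\rm(P)} holds with one morphism $\psi$ for all $\lambda\neq1$, then $F$ is $1$-formal.}

\medskip
In case (ii) we also compute the Malcev Lie algebra of $\pi_1(F)$ and the ranks of its lower central series, see Proposition (2.5). For arrangements with trivial monodromy these ranks were studied in [Su1].

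Recall that a reduced 3-multinet on a line arrangement amounts to a factorization $f=Q_1Q_2Q_3$ such that $Q_1+Q_2+Q_3=0$ and the general member of the pencil spanned by the $Q_i$ is irreducible, see [FY]. It is a 3-net if each base point lies on exactly three lines. Together with known computations of $\Delta(t)$, Theorem 1 yields the following.

\para{Theorem 3.} {\it

\itm{i} The Milnor fibers of the Hessian arrangement and of the braid arrangement of type $A_3$ are formal.

\itm{ii} If a line arrangement has two different reduced $3$-multinets, then $F$ is not $1$-formal.

\itm{iii} If a line arrangement has only double and triple points, then $F$ is formal if and only if the arrangement has at most one $3$-net.

\itm{iv} For the arrangement of an irreducible complex reflection group, $F$ is $1$-formal if and only if the arrangement is not that of $G(3k,3k,3)$ for any $k\ge1$.}

\medskip
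For irreducible $f$, Condition (P) becomes a statement about torus decompositions. For coprime integers $p,q\ge2$, put
$$\Delta_{p,q}(t)=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)} .$$

\para{Theorem 4.} {\it Assume that $f$ is irreducible.

\itm{i} If $F$ is $1$-formal, then $\Delta(t)$ has no multiple root. More precisely, $\Delta(t)$ is a product of pairwise coprime polynomials $\Delta_{p_j,q_j}(t)$, and $f=g_j^{p_j}+h_j^{q_j}$ with homogeneous $g_j,h_j$ for each $j$.

\itm{ii} If $Z$ is a plane curve with only nodes and ordinary cusps, then $F$ is formal if and only if either $\Delta(t)=1$, or $\Delta(t)=t^2-t+1$ and $f=g^2+h^3$ with homogeneous $g,h$.}

\medskip
Thus the Milnor fiber is formal for Zariski's sextic with six cusps on a conic, and is not formal for the sextic with nine cusps.

The proof of necessity follows the idea of [Zu] and [Su2]. Certain cup products vanish because of their weights, and this is compared with the tangent cone theorem of [DPS] and the theorem of Arapura [Ar]. For sufficiency we start from Morgan's presentation of the Malcev Lie algebra [Mo], whose relations may contain brackets of length 3 and 4. We change the generators so that the maps to the free Lie algebras of the affine curves preserve the length of brackets. A residue computation then shows that the terms of length 3 and 4 are consequences of the quadratic terms. If several curves are needed in (P), we use in addition the bound of Xie, Yu and Zheng [XYZ] on the orders of the eigenvalues.

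Two points are left open. For a polynomial which does not define an arrangement and needs several curves in (P), sufficiency is proved only under the extra hypothesis (2.2.1). For $n\ge4$ we treat 1-formality only, so the full formality of the Milnor fibers of the higher braid arrangements is not decided.

Section 1 collects facts on weights and maps to curves, and contains the proof of Theorem 2(i). Section 2 deals with the Malcev Lie algebra and Theorem 2(ii). Theorems 1 and 3 are proved in Section 3, and Theorem 4 in Section 4.

\head{1. Weights and pencils}

\para{1.1. Notation.} Put
$$T=H^1(F)_1,\qquad V_\lambda=H^1(F)_\lambda\quad(\lambda\ne1),\qquad V=\bigoplus_{\lambda\ne1}V_\lambda .$$
Since $G$ acts algebraically, $H^1(F)=V\oplus T$ is a decomposition of mixed Hodge structures. The next lemma is known, see [DP] and [Zu] for arrangements.

\para{1.2. Lemma.} {\it The Hodge structures $V$ and $T$ are pure of weights $1$ and $2$ respectively. Moreover $V_\lambda\cup V_{\bar\lambda}=0$ in $H^2(F)$.}

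\pf
For a smooth variety, $W_jH^j$ is the image of the $j$-th cohomology of any smooth compactification, see [De], Cor.~3.2.17. Applied to $U\subset\PP^{n-1}$, this gives $W_1H^1(U)=0$ and $W_2H^2(U)=0$. In particular $T$ has weight 2.

Let $F'$ be the section of $F$ by a general 2-dimensional vector subspace. By the Zariski--Lefschetz theorem, $H^1(F)\to H^1(F')$ is injective. The curve $F'$ has $d$ points at infinity, each of them fixed by $G$. Hence $G$ acts trivially on ${\rm Gr}^W_2H^1(F')$, and $V$ has weight 1. Finally $V_\lambda\cup V_{\bar\lambda}$ is contained in $W_2H^2(F)_1=W_2H^2(U)=0$. \eop

\para{1.3. Pencils.} By a {\it pencil} on $F$ we mean a surjective morphism $\varphi:F\to C$ onto a smooth curve with connected general fiber. We denote by $\overline C$ the smooth completion of $C$, and call $\varphi$ {\it affine} if $C\neq\overline C$. Pencils which differ by an isomorphism of the target are identified. They correspond to the subfields of $\C(F)$ of transcendence degree 1 which are algebraically closed in $\C(F)$. Any nonconstant morphism from $F$ to a curve factors through a pencil, and this pencil is affine if the curve is affine.

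A dominant morphism of smooth connected varieties is injective on $H^1$. So we may identify $H^1(C)$ with
$$H_\varphi:=\varphi^*H^1(C)\subset H^1(F).$$
Then $H_\varphi\cap V=W_1H_\varphi=H^1(\overline C)$.

\para{1.4. Lemma.} {\it If $\Gamma$ is a general fiber of a pencil $\varphi$, then $H_\varphi$ is the kernel of $H^1(F)\to H^1(\Gamma)$. If $\varphi\ne\varphi'$, then $H_\varphi\cap H_{\varphi'}=0$.}

\pf
Let $C^\circ\subset C$ be a Zariski open set over which $\varphi$ is a locally trivial fibration. A class $\eta$ which vanishes on $\Gamma$ restricts on $\varphi^{-1}(C^\circ)$ to $\varphi^*\theta$ for some $\theta\in H^1(C^\circ)$. Let $c\in C\setminus C^\circ$. A small loop around a component of $\varphi^{-1}(c)$ is trivial in $F$, and is mapped to a positive multiple of a small loop around $c$. So $\theta$ extends to $C$, and $\eta\in H_\varphi$. The other inclusion is clear.

If $\varphi'\ne\varphi$, then $\varphi'$ is not constant on $\Gamma$. Hence $H_{\varphi'}$ injects into $H^1(\Gamma)$, which gives the second assertion. \eop

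\medskip
The next lemma is proved by localizing a cup product at the boundary divisors, as is done for the Orlik--Solomon algebra in [LY].

\para{1.5. Lemma.} {\it Let $\varphi:F\to C$ be a pencil, and $T'\subset T$ a subspace with $T'\cap H_\varphi=0$. Then the cup product $H_\varphi\otimes T'\to H^2(F)$ is injective.}

\pf
Choose a smooth compactification $X$ of $F$ such that $D=X\setminus F$ has simple normal crossings and $\varphi$ extends to $X\to\overline C$. Let $\theta_a$ be a basis of $H^1(C)$, and suppose that
$$\textstyle\sum_a\varphi^*\theta_a\cup\eta_a=0\quad\text{with }\eta_a\in T'.$$
Let $E$ be a component of $D$ which dominates $\overline C$, and let $E^\circ$ be the complement in $E$ of the other components. Then $\varphi$ extends to a morphism $F\cup E^\circ\to C$. The residue map $H^\bullet(F)\to H^{\bullet-1}(E^\circ)$ is linear over $H^\bullet(F\cup E^\circ)$ up to sign. Therefore
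$$\textstyle\sum_a\Res_E(\eta_a)\,\theta_a|_{E^\circ}=0\quad\text{in }H^1(E^\circ).$$
As $E^\circ\to C$ is dominant, all the numbers $\Res_E(\eta_a)$ vanish.

The closure of a general fiber $\Gamma$ meets only components $E$ of this kind, and meets $D$ transversally. So $\eta_a|_\Gamma$ has no residues, that is, it lies in $W_1H^1(\Gamma)$. It also lies in the image of $T$, which is pure of weight 2. Hence $\eta_a|_\Gamma=0$, and Lemma (1.4) gives $\eta_a\in H_\varphi\cap T'=0$. \eop

\para{1.6. Jump loci.} Define
\begin{align*}
\mathcal V_k&=\{\rho\in\Hom(\pi_1(F),\C^*)\mid\dim H^1(F,\C_\rho)\ge k\},\\
\mathcal R_k&=\{v\in H^1(F)\mid\dim H^1(H^\bullet(F),v\,\cup)\ge k\}.
\end{align*}
We use two known theorems.

\itm{a} ([DPS], Th.~A.) If $F$ is 1-formal, the exponential map induces an isomorphism of germs $(\mathcal R_k,0)\cong(\mathcal V_k,1)$ for every $k\ge1$.

\itm{b} ([Ar], V.1.6 and V.1.7.) The positive-dimensional components of $\mathcal V_1$ through 1 are the tori $\varphi^*\Hom(\pi_1(C),\C^*)$, where $\varphi:F\to C$ runs over the finitely many pencils with $\chi(C)<0$. For all but finitely many unitary $\rho$ in such a torus, $\dim H^1(F,\C_\rho)=-\chi(C)$.

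\para{1.7. Proof of Theorem 2(i).} Assume that $F$ is 1-formal. A 2-dimensional subspace of $H^1(F)$ on which the cup product vanishes is contained in $\mathcal R_1$. By (a) and (b), it is then contained in some $H_\varphi$ with $\chi(C)<0$.

We may assume $V_\lambda\ne0$. Choose a nonzero $v\in V_\lambda$ of type $(1,0)$ or $(0,1)$. Then $v$ and $\bar v$ are linearly independent, and $v\cup\bar v=0$ by Lemma (1.2). So $v,\bar v\in H_\varphi$ for some pencil $\varphi:F\to C$ with $\chi(C)<0$. If $w\in V_\lambda$ is not proportional to $\bar v$, the same reasoning puts $w$ and $\bar v$ in some $H_{\varphi'}$, and $\varphi'=\varphi$ by Lemma (1.4). Thus $V_\lambda\subset H_\varphi$.

It remains to see that $C$ is affine. Suppose that $C$ is compact, of genus $\gamma\ge2$. The product of $v$ and $\bar v$ computed on $C$ spans $H^2(C)$, and its pullback to $F$ is zero. So the cup product of $F$ vanishes on the whole $2\gamma$-dimensional space $H_\varphi$, and $H_\varphi\subset\mathcal R_{2\gamma-1}$. By (a), we get $\dim H^1(F,\C_\rho)\ge2\gamma-1$ for all $\rho$ near 1 in the torus of $\varphi$. This contradicts (b), since $-\chi(C)=2\gamma-2$. \eop

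\para{1.8. The pencils attached to Condition (P).} Assume (P). For each $\lambda$ with $V_\lambda\ne0$ there is an affine pencil $\varphi$ with $V_\lambda\subset H_\varphi$. By Lemma (1.4), it is the only pencil for which $H_\varphi\cap V_\lambda\ne0$. It is therefore preserved by $G$. So $G$ acts on its target, and $H_\varphi$ is $G$-stable. Since $H_\varphi$ is defined over $\Q$, the pencil depends only on the order of $\lambda$.

Let $\varphi_j:F\to C_j$ $(j=1,\dots,r)$ be the distinct pencils obtained in this way. Put $V_j=H_{\varphi_j}\cap V$ and $T_j=H_{\varphi_j}\cap T$. By the above,
\begin{equation}
H_{\varphi_j}=V_j\oplus T_j,\qquad V=V_1\oplus\dots\oplus V_r,\qquad T_i\cap T_j=0\quad(i\ne j).\tag{1.8.1}
\end{equation}
Each $V_j$ is a sum of full eigenspaces $V_\lambda$, and eigenvalues of the same order belong to the same $j$. (Subscripts $i,j$ will always refer to this numbering.) The cup product vanishes on each $H_{\varphi_j}$, because $H^2(C_j)=0$.

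\head{2. The Malcev Lie algebra}

\para{2.1. Morgan's presentation.} Let $Y$ be a smooth connected variety with a base point. The Malcev Lie algebra of $\pi_1(Y)$ carries a functorial mixed Hodge structure, see [Mo], [Ha]. By the canonical splitting of the weight filtration, its complexification is the completion of a graded Lie algebra
$$\g(Y)=\bigoplus_{w\ge1}\g(Y)_w ,$$
which is functorial for pointed morphisms. We call $w$ the weight, reversing the usual sign. The abelianization of $\g(Y)$ is $H_1(Y)$, which has weights 1 and 2.

Write $L(M)$ for the free Lie algebra on a vector space $M$. Any weight-preserving lifting of $H_1(Y)$ to $\g(Y)$ gives a presentation
$$\g(Y)=L/J,\qquad L=L(H_1(Y)),\qquad J\subset[L,L].$$
Here $L$ has two gradings, by weight and by the length of brackets. The ideal $J$ is homogeneous for the first one. We need the following facts.

\itm{a} The ideal $J$ is generated by elements of weights 2, 3 and 4, see [Mo], Sections 9 and 10.

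\itm{b} The length 2 components of the elements of $J$ form the subspace $R\subset\bigwedge^2H_1(Y)$ which is the annihilator of $\Ker\bigl(\bigwedge^2H^1(Y)\to H^2(Y)\bigr)$, see [Sul].

\smallskip
Put $\hh(Y)=L/(R)$, where $(R)$ is the ideal generated by $R$. The completions with respect to weight and length coincide. Hence $Y$ is 1-formal if $J=(R)$ for some lifting. If $Y$ is an affine curve, then $\pi_1(Y)$ is free and $J=0$.

\para{2.2. Proposition.} {\it Assume Condition {\rm(P)}. With the notation of $(1.8)$, assume also that
\begin{equation}
\text{the cup product }\ \bigoplus_{i<j}V_i\otimes V_j\to H^2(F)\ \text{ is injective.}\tag{2.2.1}
\end{equation}
Then $F$ is $1$-formal.}

\pf
Dualizing (1.8.1), write
$$H_1(F)=A\oplus B,\qquad A=V^*=A_1\oplus\dots\oplus A_r,\qquad B=T^*,$$
where $A$ has weight 1 and $B$ has weight 2. Put $B_j=T_j^*$ and $K_j=\Ker(B\to B_j)$. The last equality of (1.8.1) means that
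\begin{equation}
K_i+K_j=B\quad(i\ne j).\tag{2.2.2}
\end{equation}
Set $L=L(A\oplus B)$ and $L_j=L(A_j\oplus B_j)$. The projections $A\to A_j$ and $B\to B_j$ induce homomorphisms $p_j:L\to L_j$ which preserve both weight and length.

\medskip\noindent{\it Step 1: choice of the generators.}
Fix presentations $\g(C_j)=L_j$ as in (2.1). The lifting of $A$ is unique, since $\g(F)_1=A$, and $\varphi_{j*}$ agrees with $p_j$ on it. Take any lifting $\sigma_0:B\to\g(F)_2$. For $x\in B$ we have
$$\varphi_{j*}\sigma_0(x)=p_j(x)+\kappa_j(x)\quad\text{with}\quad\kappa_j(x)\in[A_j,A_j]={\textstyle\bigwedge^2}A_j .$$
Evaluate the brackets $\kappa_j(x)$ in $\g(F)$, and define a new lifting by
$$\sigma(x)=\sigma_0(x)-\textstyle\sum_j\kappa_j(x).$$
Since $\varphi_{j*}$ is the identity on $A_j$ and kills $A_i$ for $i\ne j$, we get $\varphi_{j*}\sigma(x)=p_j(x)$ for all $j$. Let $\g(F)=L/J$ be the presentation given by $\sigma$. Then the composite $L\to\g(F)\to L_j$ equals $p_j$, so that
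\begin{equation}
J\subset N:=\textstyle\bigcap_j\Ker p_j .\tag{2.2.3}
\end{equation}
The ideal $N$ is homogeneous for both gradings. (If $r=0$, we put $N=L$.)

\medskip\noindent{\it Step 2: some quadratic relations.}
We claim that
\begin{equation}
[A_i,A_j]\subset R\quad(i\ne j),\qquad[A_j,K_j]\subset R .\tag{2.2.4}
\end{equation}
The space $\bigwedge^2H^1(F)$ is the direct sum of the pure Hodge structures $\bigwedge^2V$, $V\otimes T$, $\bigwedge^2T$, of weights 2, 3, 4. The kernel of the cup product is a mixed Hodge substructure, and hence is the sum of its intersections with these three spaces.

By (2.2.1), the first intersection is $\bigoplus_j\bigwedge^2V_j$. The spaces $V_j\otimes T$ involve disjoint sets of eigenvalues, so their images in $H^2(F)$ are independent. Apply Lemma (1.5) to a complement $T'$ of $T_j$ in $T$. It shows that the second intersection is $\bigoplus_jV_j\otimes T_j$. Now (2.2.4) follows from (2.1)(b).

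\medskip\noindent{\it Step 3: the terms of length $3$ and $4$.}
Let $I\subset(R)$ be the ideal generated by the subspaces in (2.2.4). Each $p_j$ kills $I$. We show:
\begin{equation}
\text{every element of $N$ of weight $\le4$ and length $\ge3$ belongs to $I$.}\tag{2.2.5}
\end{equation}
Let $u$ be such an element, homogeneous for both gradings. It is a combination of brackets either of three letters from $A$, or of four letters from $A$, or of two letters from $A$ and one from $B$. Choose sections $B_j\to B$, and let $s_j:L_j\to L$ be the resulting sections of $p_j$. We first check that
\begin{equation}
u\equiv\textstyle\sum_js_j(u_j)\pmod I\tag{2.2.6}
\end{equation}
for some $u_j\in L_j$ of the same weight and length as $u$.

In the first two cases this holds because different $A_j$ commute modulo $I$. In the third case, $u$ is a combination of elements $[a,[a',x]]$ with $a\in A_i$, $a'\in A_j$, $x\in B$. If $i=j$, the class of such an element modulo $I$ depends only on $x$ modulo $K_j$, and so it comes from $s_j(L_j)$. If $i\ne j$, we may assume by (2.2.2) that $x\in K_j$ or $x\in K_i$. For $x\in K_j$ the element is visibly in $I$. For $x\in K_i$ it is in $I$ because
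$$[a,[a',x]]=[[a,a'],x]+[a',[a,x]].$$
This proves (2.2.6).

Every bracket in $u_j$ contains a letter from $A_j$. Hence $p_is_j(u_j)=0$ for $i\ne j$. Applying $p_i$ to (2.2.6), we find $u_i=p_i(u)=0$ for every $i$. So (2.2.5) holds.

\medskip\noindent{\it Step 4: $J=(R)$.}
Let $\rho\in J$ be homogeneous of weight $w\le4$, and decompose it by length as $\rho=\rho_2+\rho_3+\rho_4$. Then $\rho_2\in R$. By (2.2.3) we have $\rho_3,\rho_4\in N$, and by (2.2.5) they lie in $(R)$. So $J\subset(R)$ by (2.1)(a).

For the converse we show by induction on $w$ that the weight $w$ part of $R$ lies in $J$. An element of this part is of the form $\rho_2$ with $\rho$ as above. The elements $\rho_3,\rho_4\in(R)$ have length at least 3. So they lie in the ideal generated by the parts of $R$ of weight less than $w$, which is contained in $J$ by induction. Hence $\rho_2=\rho-\rho_3-\rho_4\in J$. \eop

\para{2.3. Proof of Theorem 2(ii).} In this case $r\le1$ in (1.8), so that (2.2.1) is empty and Proposition (2.2) applies. \eop

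\para{2.4. Remark.} If all the eigenvalues $\lambda\ne1$ on $H^1(F)$ have the same order, then (P) implies $r\le1$. For such $f$, Theorem 2 shows that (P) is equivalent to the 1-formality of $F$.

\medskip
Let $\phi_k(Y)$ denote the rank of the $k$-th lower central series quotient of $\pi_1(Y)$.

\para{2.5. Proposition.} {\it Assume that $0\ne V\subset H_\varphi$ for an affine pencil $\varphi:F\to C$. Put $b=b_1(C)$ and $b_0=b-\dim V$. Then the complex Malcev Lie algebra of $\pi_1(F)$ is the completion of the fiber product
$$\hh(U)\times_{L(\C^{b_0})}L(\C^b),$$
where the two maps are induced by the inclusions of $H_\varphi\cap T$ in $T$ and in $H_\varphi$. Consequently}
$$\prod_{k\ge1}(1-t^k)^{\phi_k(F)}=\frac{1-bt}{1-b_0t}\,\prod_{k\ge1}(1-t^k)^{\phi_k(U)} .$$

\pf
Both $F$ and $U$ are 1-formal, so it suffices to compare $\hh(F)$ and $\hh(U)$. Choose $T'\subset T$ with $H^1(F)=H_\varphi\oplus T'$. Let $H_1(F)=M\oplus K$ be the dual decomposition, where $K=H_\varphi^\perp\subset B$.

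The cup product vanishes on $H_\varphi$, so the quotient of $\hh(F)$ by the ideal generated by $K$ is $L(M)=L(\C^b)$. By Lemma (1.5), the projection of $R$ to $M\otimes K$ is surjective. Hence $[M,K]\subset[K,K]$ in $\hh(F)$, and the subalgebra $\kk_F$ generated by $K$ is an ideal. The same argument applies to $U$, with $H_\varphi\cap T$ in place of $H_\varphi$. We obtain exact sequences
$$0\to\kk_F\to\hh(F)\to L(\C^b)\to0,\qquad0\to\kk_U\to\hh(U)\to L(\C^{b_0})\to0 .$$

The weight 4 part of $R$ is the space of relations of $\hh(U)$. So the inclusion and the projection $B\to A\oplus B\to B$ induce homomorphisms $\hh(U)\to\hh(F)\to\hh(U)$ whose composite is the identity. The first one maps $\kk_U$ onto $\kk_F$. Therefore the second one induces an isomorphism $\kk_F\cong\kk_U$, which gives the fiber product. The product formula follows from Witt's formula for free Lie algebras. \eop

\head{3. The arrangement case}

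\noindent
In this section $f$ is a product of pairwise non-proportional linear forms.

\para{3.1. Lemma.} {\it Assume that $n=3$ and the lines of $Z$ are not concurrent. Then $F$ has a smooth $G$-equivariant compactification $X$ such that $G$ acts trivially on the kernel of $H^2(X)\to H^2(F)$.}

\pf
Blow up the points of $Z$ of multiplicity at least 3. We get a surface $Y$ in which $D=Y\setminus U$ has simple normal crossings. Let $X_0$ be the normalization of $Y$ in $\C(F)$, and $X$ its minimal resolution.

Every node of $D$ lies on the proper transform of a line, and a small loop around a line generates $G$. So a node has a single preimage in $X_0$. Near that point $X_0$ is toric, and each of the two branches of $D$ has an irreducible preimage. Since every component of $D$ contains a node, its preimage in $X_0$ is irreducible, and hence $G$-stable. The exceptional set of $X\to X_0$ consists of chains joining two such preimages, so its components are $G$-stable too. The lemma follows, because the kernel in question is spanned by the classes of the components of $X\setminus F$. \eop

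\para{3.2. Proof of Theorem 1.} By Theorem 2(i), we only have to show that (P) implies 1-formality. If the arrangement has rank at most 2, then $\pi_1(F)$ is free and there is nothing to prove. Otherwise we intersect $F$ with a general 3-dimensional vector subspace. This does not change $\pi_1(F)$ or the eigenspaces $V_\lambda$, and it preserves (P). So we are in the situation of Lemma (3.1), and it suffices to verify (2.2.1).

Consider first a single pair $i\ne j$. The curves $\overline C_i$ and $\overline C_j$ have positive genus, so the pencils extend to a morphism $X\to\overline C_i\times\overline C_j$. It is surjective since $\varphi_i\ne\varphi_j$, and is therefore injective on cohomology. Thus
$$V_i\otimes V_j=H^1(\overline C_i)\otimes H^1(\overline C_j)$$
injects into $H^2(X)$. The eigenvalues on this space are products of two roots of unity of different orders, so none of them is 1. By Lemma (3.1), $V_i\otimes V_j$ injects into $H^2(F)$.

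To separate the different pairs we use the main theorem of [XYZ]: for a non-concurrent arrangement of lines, the eigenvalues of the monodromy on $H^1(F)$ have order at most 5. If $\lambda$ and $\lambda'$ have orders $m<m'$ in $\{2,3,4,5\}$, the order of $\lambda\lambda'$ is as follows.
$$\begin{array}{c|cccccc}
(m,m')&(2,3)&(2,4)&(2,5)&(3,4)&(3,5)&(4,5)\\ \hline
\text{order of }\lambda\lambda'&6&4&10&12&15&20
\end{array}$$
So $\lambda\lambda'$ determines $(m,m')$, and hence the pair of pencils by (1.8). The spaces $V_i\otimes V_j$ for $i<j$ therefore involve disjoint sets of eigenvalues, and their images in $H^2(F)$ are independent. This proves (2.2.1). The last assertion of the theorem follows from [Ma], as explained in the introduction. \eop

\para{3.3. Proof of Theorem 3.} We shall use the affine curve of genus 1
$$C_0=\{(u_1,u_2,u_3)\in\C^3\mid u_1+u_2+u_3=0,\ u_1u_2u_3=1\}.$$
A nonconstant morphism from $F$ to an affine curve of genus $\gamma$ pulls back a subspace of $V$ of dimension $2\gamma$. If $\dim V=2\gamma$, then $F$ is 1-formal by Theorem 2(ii).

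\itm{i} The Hessian arrangement is defined by
$$f=v(u^3-27v^3),\quad\text{where}\quad u=x^3+y^3+z^3,\quad v=xyz .$$
So $(u,v)$ maps $F$ to the affine curve $v(u^3-27v^3)=1$, which has genus 3. On the other hand $\Delta(t)=(t-1)^{11}(t+1)^2(t^2+1)^2$, see [BDS], [PS2]. Hence $\dim V=6$, and $F$ is formal.

The arrangement of type $A_3$ is defined by the product of $x^2-y^2$, $y^2-z^2$ and $z^2-x^2$. These three functions map $F$ to $C_0$. Here $\Delta(t)=(t-1)^5(t^2+t+1)$, see [PS2]. Hence $\dim V=2$, and $F$ is formal.

\itm{ii} Let $\omega=e^{2\pi i/3}$. A reduced 3-multinet gives a morphism $(Q_1,Q_2,Q_3):F\to C_0$, under which the monodromy corresponds to multiplication by $\omega$. So the pullback of $H^1(C_0)$ meets $V_\omega$ nontrivially.

Suppose that $F$ is 1-formal. By Theorem 2(i) and (1.8), the morphisms given by two such multinets factor through the same pencil on $F$. So $Q_1/Q_2$ and $Q'_1/Q'_2$ are algebraically dependent. Each of them generates a subfield which is algebraically closed in $\C(\PP^2)$, because the general member of its pencil is irreducible. The two pencils of plane curves therefore coincide, and so do the multinets.

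\itm{iii} By [PS2], Theorems 1.2 and 1.6, we have $\Delta(t)=(t-1)^{d-1}(t^2+t+1)^{\beta}$ with $\beta\in\{0,1,2\}$, and the number of 3-nets is $(3^\beta-1)/2$. If $\beta=0$, then $V=0$. If $\beta=1$, then $\dim V=2$ and the net maps $F$ to $C_0$. In both cases $F$ is formal. If $\beta=2$, there are four nets and (ii) applies.

\itm{iv} We may assume that the rank is at least 3. By [MPP], [Di] and [DS], we have $V=0$ except for the following arrangements, where $m\ge2$.
$$\begin{array}{c|ccccc}
&G_{25}&G(m,m,3)&G(m,m,3)&G(m,m,4)&G(m,1,3)\\
&&3\mid m&3\nmid m&&m\equiv1\ ({\rm mod}\ 3)\\ \hline
\dim V&6&4&2&2&2
\end{array}$$
The first one is the Hessian arrangement, treated in (i). For the second one $F$ is not 1-formal by [Su2]. In the last three cases it suffices to give a nonconstant morphism $F\to C_0$. We take respectively
$$u_1=x^m-y^m,\qquad u_1=(x^m-y^m)(z^m-w^m),\qquad u_1=\frac{(x^m-y^m)\,z^m}{(xyz)^{(m-1)/3}},$$
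and obtain $u_2,u_3$ by permuting $x,y,z$ cyclically. In each case these functions are regular on $F$, their sum is 0, and their product is a defining polynomial $f$ of the arrangement. \eop

\para{3.4. Example.} For the arrangement of type $A_3$, the map $F\to C_0$ is a pencil with $b=4$ and $b_0=2$. By [Ko2] we have $\prod_k(1-t^k)^{\phi_k(U)}=(1-2t)(1-3t)$. So Proposition (2.5) gives
$$\prod_{k\ge1}(1-t^k)^{\phi_k(F)}=(1-3t)(1-4t),$$
and $\phi_k(F)=7,9,28,78$ for $k=1,2,3,4$.

\head{4. The irreducible case}

\noindent
The relation between roots of $\Delta(t)$ and pencils with multiple members goes back to Zariski, see [Li] and [CL]. We need the following classical fact. The multiplicity of a member of a pencil of hypersurfaces is the greatest common divisor of the multiplicities of its components.

\para{4.1. Lemma.} {\it Let $P,Q$ be coprime forms of the same degree such that $\C(P/Q)$ is algebraically closed in $\C(\PP^{n-1})$. Then the pencil spanned by $P,Q$ has at most two members of multiplicity greater than $1$. If there are two, their multiplicities are coprime.}

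\pf
Otherwise there is a connected covering $S\to\PP^1$ of degree greater than 1 which is branched only over the multiple members, with ramification indices dividing their multiplicities. Let $\Omega$ be the complement of the base locus in $\PP^{n-1}$. The normalization of the pullback of $S$ to $\Omega$ is unramified in codimension 1, hence \'etale. Since $\Omega$ is simply connected, $\C(S)$ embeds in $\C(\PP^{n-1})$ over $\C(P/Q)$. This contradicts the hypothesis. \eop

\para{4.2. Proof of Theorem 4.} (i) Since $f$ is irreducible, $T=0$ and $H^1(F)=V$. Condition (P) holds by Theorem 2(i). Let $\varphi:F\to C$ be one of the pencils of (1.8).

The field $\C(C/G)=\C(C)\cap\C(U)$ is algebraically closed in $\C(U)$. By L\"uroth's theorem it is generated by one element $s$. As $C/G$ is affine, we may choose $s$ regular on $C/G$, and hence on $U$. Then $s=P/f^k$ with $P$ prime to $f$ and $k\ge1$. Every component of a member $P-af^k$ meets $U$. In particular $C/G=\C$.

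The covering $\overline C\to\PP^1$ is cyclic and $\overline C$ has positive genus. So there are at least three branch points, and at least two of them are finite. Since $F\to U$ is \'etale, the ramification index over a point $a\in\C$ divides the multiplicity of $P-af^k$. By Lemma (4.1), there are exactly two finite branch points, the corresponding members have coprime multiplicities $p,q\ge2$, and $k=1$. Subtracting the equations of these two members and rescaling, we obtain
$$f=g^p+h^q .$$
After an affine change of $s$, we have $s=g^p$ and $1-s=h^q$ on $F$.

The functions $g,h$ are algebraic over $\C(s)$, and so they belong to $\C(C)$. They generate the function field of the curve $u^p+v^q=1$, which has degree $pq$ over $\C(s)$. The cyclic Galois group of $\C(C)$ over $\C(s)$ is generated by the inertia groups at the two finite branch points, so its order is at most $pq$. Therefore $\C(C)=\C(g,h)$.

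The monodromy multiplies $g$ by $e^{2\pi i/p}$ and $h$ by $e^{2\pi i/q}$. Its characteristic polynomial on $H_\varphi\cap V=H^1(\overline C)$ is thus that of the singularity $u^p+v^q$, namely $\Delta_{p,q}(t)$. This polynomial has simple roots, and different $V_j$ have no common eigenvalue. So (i) follows from (1.8.1).

\itm{ii} For such a curve $\Delta(t)=(t^2-t+1)^e$ with $e\ge0$, see [Li]. The polynomial $\Delta_{p,q}(t)$ vanishes at a primitive $pq$-th root of unity, so it can divide $\Delta(t)$ only if $\{p,q\}=\{2,3\}$. Hence the stated condition is necessary by (i).

Conversely, if $e=0$, then $V=0$. If $e=1$ and $f=g^2+h^3$, then $\dim V=2$, and $(g,h)$ is a nonconstant morphism from $F$ to the affine curve $u^2+v^3=1$ of genus 1. In both cases $F$ is 1-formal by Theorem 2(ii), and hence formal. \eop

\head{References}

{\small
\begin{itemize}\setlength{\itemsep}{1pt}
\item[{[Ar]}] Arapura, D., Geometry of cohomology support loci for local systems I, J. Algebraic Geom. 6 (1997), 563--597.

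\item[{[BDS]}] Budur, N., Dimca, A. and Saito, M., First Milnor cohomology of hyperplane arrangements, Contemp. Math. 538 (2011), 279--292.

\item[{[CL]}]Cogolludo-Agust\'{\i}n, J.I. and Libgober, A., Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves, J. reine angew. Math. 697 (2014), 15--55.

\item[{[De]}] Deligne, P., Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971), 5--57.

\item[{[Di]}] Dimca, A., On the Milnor monodromy of the irreducible complex reflection arrangements, J. Inst. Math. Jussieu 18 (2019), 1215--1231.

\item[{[DP]}] Dimca, A. and Papadima, S., Finite Galois covers, cohomology jump loci, formality properties, and multinets, Ann. Sc. Norm. Super. Pisa (5) 10 (2011), 253--268.

\item[{[DPS]}] Dimca, A., Papadima, S. and Suciu, A., Topology and geometry of cohomology jump loci, Duke Math. J. 148 (2009), 405--457.

\item[{[DS]}] Dimca, A. and Sticlaru, G., On the Milnor monodromy of the exceptional reflection arrangement of type $G_{31}$, Doc. Math. 23 (2018), 1--14.

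\item[{[FY]}] Falk, M. and Yuzvinsky, S., Multinets, resonance varieties, and pencils of plane curves, Compos. Math. 143 (2007), 1069--1088.

\item[{[Fe]}] Fern\'andez de Bobadilla, J., On homotopy types of complements of analytic sets and Milnor fibres, Contemp. Math. 538 (2011), 363--367.

\item[{[Ha]}] Hain, R., The de Rham homotopy theory of complex algebraic varieties I, K-Theory 1 (1987), 271--324.

\item[{[Ko1]}] Kohno, T., On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces, Nagoya Math. J. 92 (1983), 21--37.

\item[{[Ko2]}] Kohno, T., S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures, Invent. Math. 82 (1985), 57--75.

\item[{[Li]}] Libgober, A., Alexander polynomial of plane algebraic curves and cyclic multiple planes, Duke Math. J. 49 (1982), 833--851.

\item[{[LY]}] Libgober, A. and Yuzvinsky, S., Cohomology of the Orlik--Solomon algebras and local systems, Compos. Math. 121 (2000), 337--361.

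\item[{[Ma]}] M\u{a}cinic, A., Cohomology rings and formality properties of nilpotent groups, J. Pure Appl. Algebra 214 (2010), 1818--1826.

\item[{[MPP]}] M\u{a}cinic, A., Papadima, S. and Popescu, C.R., Modular equalities for complex reflection arrangements, Doc. Math. 22 (2017), 135--150.

\item[{[Mo]}] Morgan, J., The algebraic topology of smooth algebraic varieties, Publ. Math. IHES 48 (1978), 137--204; correction, ibid. 64 (1986), 185.

\item[{[PS1]}] Papadima, S. and Suciu, A., Geometric and algebraic aspects of 1-formality, Bull. Math. Soc. Sci. Math. Roumanie 52 (2009), 355--375.

\item[{[PS2]}] Papadima, S. and Suciu, A., The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy, Proc. London Math. Soc. 114 (2017), 961--1004.

\item[{[Su1]}] Suciu, A., Milnor fibrations of arrangements with trivial algebraic monodromy (arXiv:2402.03619).

\item[{[Su2]}] Suciu, A., Hyperplane arrangements with non-formal Milnor fibers (arXiv:2603.07301).

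\item[{[Sul]}] Sullivan, D., On the intersection ring of compact three manifolds, Topology 14 (1975), 275--277.

\item[{[XYZ]}] Xie, B., Yu, C. and Zheng, Z., Monodromy eigenvalues of Milnor fibers for line arrangements (arXiv:2609.06416).

\item[{[Zu]}] Zuber, H., Non-formality of Milnor fibres of line arrangements, Bull. London Math. Soc. 42 (2010), 905--911.
\end{itemize}}

\end{document}
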